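\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.2in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\calc{\mathcal{C}}
\def\cale{\mathcal{E}}
\def\calg{\mathcal{G}}
\def\call{\mathcal{L}}
\def\calq{\mathcal{Q}}
\def\calx{\mathcal{X}}
\def\sfa{\mathsf{a}}
\def\sfg{\mathsf{g}}
\def\sft{\mathsf{t}}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Twisted bounds and realization]{Critical point counts in knot cobordisms: twisted bounds and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calg_g(K_1,K_0)$ be the set of pairs $(c_0,c_2)$ that count the minima and maxima of a genus $g$ cobordism between two knots. Livingston bounded $c_0$ and $c_2$ separately using cyclic branched covers. We extend his bound to arbitrary representations, and use dihedral representations to obtain a constraint that couples the two numbers. This constraint is sharp enough to determine, for every $g$, exactly which sets occur as $\calg_g(K_1,K_0)$. Three of Livingston's questions have negative answers as a result. We also prescribe the sets simultaneously for all genera in a range $n\le g<2n$.
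\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset S^3\times[0,1]$ be a genus $g$ cobordism from a knot $K_1$ to a knot $K_0$, with $c_0$ minima and $c_2$ maxima. In~\cite{Liv}, Livingston introduced the set $\calg_g(K_1,K_0)$ of all pairs $(c_0,c_2)$ that arise in this way. His main result~\cite[Theorem 5.1]{Liv} is the inequality
\begin{equation}\label{eq:liv}
c_0\ \ge\ \frac{\beta_1^\zeta(M_n(K_1),\F_p)-\beta_1^\zeta(M_n(K_0),\F_p)}{2}-g .
\end{equation}
Here $M_n(K)$ is the $n$--fold cyclic branched cover, and $\beta_1^\zeta$ is the dimension of the $\zeta$--eigenspace of the deck transformation on its first homology. Turning $\Sigma$ over gives a bound on $c_2$. These inequalities can only confine $\calg_g$ to a quadrant $\calq(a,b)=\{(x,y)\mid x\ge a,\ y\ge b\}$, and Livingston asked whether $\calg_g$ is always a quadrant.

Other bounds on critical points come from branched covers~\cite{NN}, Casson--Gordon signatures~\cite{AGL}, twisted Alexander polynomials~\cite{FKLNP}, and knot Floer and Khovanov homology~\cite{JMZ,Sar}. Inequality~\eqref{eq:liv} was applied to complex cobordisms in~\cite{BT}. Agol~\cite{Agol} proved that ribbon concordance is a partial order, which restricts the shape of $\calg_0$. We know of no earlier example in which $\calg_g$ was shown to be nonempty and different from a quadrant.

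\medskip
\noindent{\bf Summary of results.} We first replace eigenspaces by spaces $\Col(K,\rho)$ of twisted colorings.

\smallskip
\noindent{\bf Theorem~\ref{thm:bound}.} {\it Let $\rho$ be a finite-dimensional representation of the group of $\Sigma$, and let $r>0$ be the rank of $\rho(\mu)-1$ for a meridian $\mu$. Then
\[
c_0\ \ge\ \frac{\dim\Col(K_1,\rho)-\dim\Col(K_0,\rho)}{2r}-g .
\]}

One-dimensional representations give~\eqref{eq:liv}. Dihedral representations also have $r=1$, but which of them extend over the complement of $\Sigma$ depends on $\Sigma$. Theorem~\ref{thm:dihedral} shows that the ones that extend form a large isotropic subgroup $\calx$, and each $\calx$ confines $(c_0,c_2)$ to its own quadrant. The resulting constraint is a union of quadrants.

Our main result is that this constraint can cut out every shape not excluded by Agol's theorem. Call $S\subset(\Z_{\ge0})^2$ a \emph{staircase} if it is closed under adding $(1,0)$ and $(0,1)$.

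\smallskip
\noindent{\bf Theorem~\ref{thm:main}.} {\it Let $S\subset(\Z_{\ge0})^2$.
\begin{enumerate}
\item For $g\ge1$, the set $S$ equals $\calg_g(K_1,K_0)$ for some pair of knots if and only if it is a staircase.
\item The set $S$ equals $\calg_0(K_1,K_0)$ for some pair of knots if and only if it is a staircase that either contains $(0,0)$ or misses a coordinate axis.
\end{enumerate}
If $S$ is nonempty, the knots can be taken to be ribbon.}
\smallskip

For instance, $\calq(1,2)\cup\calq(2,1)$ occurs in every genus, so Problems 1 and 2 of~\cite{Liv} have negative answers. The set $\calq(0,1)\cup\calq(1,0)$ occurs in every positive genus. Thus the generalization of Gordon's conjecture proposed in Problem 3 of~\cite{Liv} is false for every $g\ge1$.

Livingston also asked how the sets for different genera are related. Consider the following rule for a sequence of staircases:
\begin{equation}\tag{T}\label{eq:T}
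(a,b)\in S_g\quad\Longrightarrow\quad(\max\{a-1,0\},\max\{b-1,0\})\in S_{g+1}.
\end{equation}
The sets $\calg_g$ obey this rule when $ab=0$. Whether they always obey it is Problem 4 of~\cite{Liv}.

\smallskip
\noindent{\bf Theorem~\ref{thm:window}.} {\it Let $n\ge1$ and let $S_n,\dots,S_{2n-1}$ be nonempty staircases satisfying~\eqref{eq:T}. There are ribbon knots with $\calg_g(K_1,K_0)=S_g$ for all $n\le g<2n$.}
\smallskip

It follows that every infinite sequence of nonempty staircases satisfying~\eqref{eq:T} occurs after a shift in genus. We do not settle Problem 4, and so we stop short of classifying the full sequences $(\calg_g)_{g\ge0}$.

Several ingredients are not new. The proof of Theorem~\ref{thm:bound} is a twisted form of the familiar count of colorings under band moves; compare~\cite{NN,HNT}. The extension of characters is due to Casson and Gordon~\cite{CG} and Gilmer~\cite{Gil}. Livingston~\cite[Section 8]{Liv} already combined it with metacyclic homology for one family of knots, obtaining a bound with denominator $4$ where ours has $2$. Building Brunnian braids from iterated commutators is classical; see~\cite{LW} for references.

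\section{The sets $\calg_g(K_1,K_0)$}\label{sec:sets}

We keep the conventions of~\cite{Liv}. Cobordisms are smooth, connected, oriented and Morse, with $K_1$ at the top. The number of saddles is $c_1=c_0+c_2+2g$. Exchanging $K_1$ and $K_0$ exchanges $c_0$ and $c_2$. By~\cite[Propositions 2.3 and 2.4]{Liv}, each $\calg_g$ is a staircase, and a positive coordinate of a point of $\calg_g$ can be lowered by one to give a point of $\calg_{g+1}$.

Agol's theorem~\cite[Theorem 1.1]{Agol} states that two knots with ribbon concordances in both directions are isotopic. Hence, if $\calg_0$ meets both axes, it contains $(0,0)$.

A \emph{band} on a link is an embedded rectangle that meets the link in two opposite sides, its \emph{edges}. To \emph{cut} the band is to replace the edges by the other two sides. If a cut produces a split unknot, which we then cap off, we call the move a \emph{reduction}. We will build cobordisms by simplifying $K_1$ and $K_0$ to a common link. A reduction on the $K_1$ side contributes one minimum, and a reduction on the $K_0$ side contributes one maximum. A further $g$ cuts on each side contribute genus $g$.

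\section{Homological constraints arising from representations}

Let $\F$ be a field and let $\rho$ be a representation on $\F^d$ of the group of a link $L$. Define $\Col(L,\rho)$ to be the vector space of crossed homomorphisms $z$ from the group of $L$ to $\F^d$ such that $z(\mu)$ lies in the image of $\rho(\mu)-1$ for every meridian $\mu$. Equivalently, its elements are the lifts of $\rho$ to the affine group in which each meridian has a fixed point. We call them \emph{affine colorings}. The same definition applies to surfaces.

\begin{theorem}\label{thm:bound}
Let $\Sigma$ be a genus $g$ cobordism from $K_1$ to $K_0$. Let $\rho$ be a finite-dimensional representation of the fundamental group of its complement, and let $r$ be the rank of $\rho(\mu)-1$ for a meridian $\mu$. Then
\[
-2r(c_2+g)\ \le\ \dim\Col(K_1,\rho)-\dim\Col(K_0,\rho)\ \le\ 2r(c_0+g).
\]
\end{theorem}

\begin{proof}
Follow $\dim\Col$ upward through the regular levels. A minimum adds a split unknot, and so a free meridian generator. This raises the dimension by $r$. In the same way, a maximum lowers it by $r$.

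Suppose that $L$ and $L'$ are separated by one saddle. The group of the complement of the cobordism between them is obtained from the group of either end by adding one relation $\mu_1=\mu_2$ between meridians~\cite[Proposition 6.2.1]{GS}. Since $\rho(\mu_1)=\rho(\mu_2)$, the difference $z(\mu_1)-z(\mu_2)$ lies in a fixed space of dimension $r$. Thus the affine colorings of this cobordism have codimension at most $r$ in both $\Col(L,\rho)$ and $\Col(L',\rho)$. The dimension therefore changes by at most $r$.

The total increase is at most $r(c_0+c_1-c_2)=2r(c_0+g)$. The other inequality follows by turning $\Sigma$ over.
\end{proof}

If $d=1$ and every meridian acts by $\zeta\ne1$, then $r=1$ and $\Col(K,\rho)$ is the full space of twisted $1$--cocycles. For an $n$--th root of unity $\zeta\in\F_p$, with $n$ dividing $p-1$, its dimension is $1+\beta_1^\zeta(M_n(K),\F_p)$. This recovers~\eqref{eq:liv}.

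\section{Dihedral constraints}

Fix an odd prime $p$, and identify $\F_p$ with the subgroup of order $p$ in $\Z_{p^\infty}=\Z[1/p]/\Z$. A \emph{Fox coloring} of a knot or surface is a homomorphism from its group to $\Z_{p^\infty}\rtimes\Z_2$ that sends meridians to reflections. Fox colorings modulo constants correspond to $\Z_{p^\infty}$--valued characters of the first homology of the $2$--fold branched cover. Write
\[
V(K)=\Hom(H_1(M_2(K)),\Z_{p^\infty}).
\]
This group carries the nonsingular linking form.

For each prime $\ell\equiv1\bmod p$, fix an embedding of $\Z_{p^\infty}$ in the multiplicative group of $\overline\F_\ell$. Let $\zeta\in\F_\ell$ be the image of $1\in\F_p$. Representing the color $\omega$ by $\left(\begin{smallmatrix}0&\omega\\ \omega^{-1}&0\end{smallmatrix}\right)$ turns a Fox coloring $\chi$ into a representation $\rho_\chi$ with $r=1$. Its affine colorings assign reflections of the affine plane to the arcs of a diagram. Set
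\[
\delta_\ell(K,\chi)=\dim\Col(K,\rho_\chi)-1 .
\]
Adding a constant to $\chi$, or negating it, conjugates $\rho_\chi$. So $\delta_\ell$ is an even function on $V(K)$.

Conjugating by translations shows that $\delta_\ell$ is the dimension of the space of affine colorings with a prescribed color on one arc. It is therefore nonnegative and additive under connected sum. Over a constant Fox coloring, affine colorings are Fox colorings with values in $\overline\F_\ell$. Hence
\begin{equation}\label{eq:trivial}
\delta_\ell(K,0)=\dim H_1(M_2(K),\F_\ell).
\end{equation}
A coloring of the torus knot $\pm T_{2,p}$ is a pair of reflections with $(xy)^p=1$. If $\chi\ne0$, then $xy$ is a rotation of order $p$ and the relation is automatic. Thus
\begin{equation}\label{eq:torus}
\delta_\ell(\pm T_{2,p},\chi)=1\ \text{ for }\chi\ne0,\qquad \delta_\ell(\pm T_{2,p},0)=0 .
\end{equation}

\begin{theorem}\label{thm:dihedral}
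Let $\Sigma$ be a genus $g$ cobordism from $K_1$ to $K_0$. Let $\calx\subset V(K_1)\oplus V(K_0)$ be the subgroup of pairs that extend to Fox colorings of $\Sigma$.
\begin{enumerate}
\item With respect to the difference of the linking forms, $\calx\subset\calx^\perp$, and $\calx^\perp/\calx$ is generated by $2g$ elements. In particular, if both $V(K_j)$ are $\F_p$--vector spaces, then
\[
\dim\calx\ \ge\ \tfrac12\big(\dim V(K_1)+\dim V(K_0)\big)-g .
\]
\item For every $(\chi_1,\chi_0)\in\calx$ and every prime $\ell\equiv1\bmod p$,
\[
-2(c_2+g)\ \le\ \delta_\ell(K_1,\chi_1)-\delta_\ell(K_0,\chi_0)\ \le\ 2(c_0+g).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Theorem~\ref{thm:bound}. Part (1) is essentially~\cite[Lemma 1]{Gil}, and we recall the argument. Let $W$ be the $2$--fold cover branched over $\Sigma$. Then $H_1(W)$ is finite and $b_2(W)=2g$. Identify $H^2(\partial W)$ with $\Hom(H_1(\partial W),\Q/\Z)$, and let $P$ be the image of $H^2(W)$ in it.

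The characters that extend over $W$ form the image of the torsion subgroup of $H^2(W)$. They are also the characters that vanish on the kernel of $H_1(\partial W)\to H_1(W)$. That kernel is Poincar\'e dual to $P$, so they form $P^\perp$. Hence $P^\perp\subset P$, and $P/P^\perp$ is a quotient of $\Z^{2g}$. Now pass to $p$--primary parts.
\end{proof}

We will repeatedly use the fact that an affine space over $\F_p$ is not the union of fewer than $p$ proper affine subspaces.

\section{Handles, braids, and switches}\label{sec:switch}

This section shows how to modify a knot so that $\delta_\ell$ rises on a prescribed set of characters, in such a way that the modification disappears when prescribed bands are cut.

\subsection{Handles and boxes}
A \emph{handle} is the standard unknotted punctured torus, formed from a disk and two untwisted bands $A$ and $E$. To attach a handle to a knot, take the connected sum with its boundary inside a small ball. This does not change the knot.

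Inserting $k$ full twists between adjacent pieces of $A$ and $E$, with the appropriate sign convention, gives a knot $H_k$ with Seifert matrix $\left(\begin{smallmatrix}0&k\\k+1&0\end{smallmatrix}\right)$. Cutting $E$ gives a reduction of $H_k$ to the unknot. A Fox coloring of $H_k$ is determined, up to a constant, by the differences of the colors across $A$ and across $E$. These are arbitrary elements annihilated by $2k+1$. By~\eqref{eq:trivial},
\begin{equation}\label{eq:handle}
\delta_\ell(H_k,0)=2\ \text{ if }\ell\mid 2k+1,\qquad \delta_\ell(H_k,0)=0\ \text{ otherwise.}
\end{equation}

Let $\calc$ be a set of other disjoint bands on the knot, the \emph{controls}. A \emph{box} for the handle is a ball $D^2\times I$ that meets the knot and the bands in a row of vertical strips. The first two strips are the adjacent pieces of $A$ and $E$. They are followed by three strips from each control. To make a box, thicken a thin disk that has one arm running from the handle to each of these control strips. Boxes for different handles will always be disjoint.

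We will insert pure braids of strips into boxes, keeping each strip flat. Let $\sfa$ be the full twist of the first two strips. For a control strip $s$, let $\sft_s$ be the standard pure braid in which the second strip travels once around $s$. A word in these letters determines a braid. Cutting $E$ makes the braid trivial. Cutting a control deletes its three strips, and sets the corresponding letters equal to $1$.

A word $w$ in the normal closure of $\sfa$ is a product $\prod_i\sfg_i\sfa^{k_i}\sfg_i^{-1}$, where the $\sfg_i$ are words in the $\sft_s$. Its \emph{symbol} is the Laurent polynomial $\Phi_w=\sum_ik_i[\sfg_i]$. Here $[\sfg]$ is the image of $\sfg$ under $\sft_s\mapsto t_s$, with commuting variables $t_s$.

\subsection{The action on colorings}
A braid carries colors at the bottom of the box to colors at the top. Two braids that act in the same way can be exchanged without changing the space of colorings of the knot. The \emph{difference} of a strip is the difference of the Fox colors of its edges. It is constant along a band, up to sign.

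\begin{lemma}\label{lem:action}
Let $w$ lie in the normal closure of $\sfa$.
\begin{enumerate}
\item On Fox colorings, $w$ acts as $\sfa^{\Phi_w(1,\dots,1)}$.
\item Fix a Fox coloring in which the first two strips have difference $0$ and the control strips have differences $\vartheta_s\in\F_p$. Suppose that $\Phi_w(\zeta^{\vartheta})=\Phi_w(\zeta^{-\vartheta})=k$ in $\F_\ell$. Then $w$ acts as $\sfa^k$ on the affine colorings over it.
\item Suppose that a pure braid of strips becomes trivial when any one of three given strips is deleted. Fix a Fox coloring in which these three strips have difference $0$. Then the braid acts trivially on this coloring and on all affine colorings over it.
\end{enumerate}
\end{lemma}

\begin{proof}
A crossing acts by Artin's rule $(x,y)\mapsto(xyx^{-1},x)$. Call the product of the two colors of a strip its \emph{holonomy}. A pure braid of strips conjugates both colors of each strip by a word in the holonomies.

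Let $\alpha$ and $\tau$ be the holonomies of the first two strips. In (1) they lie in $\Z_{p^\infty}$, and in (2) they are translations. In either case they lie in an abelian normal subgroup, which we write additively. So $\sfa^k$ conjugates the first strip by $k\tau$ and the second by $k\alpha$, and it changes no holonomy.

Now apply $\sfg\sfa^k\sfg^{-1}$. The braid $\sfg$ leaves the first strip alone and conjugates the second by some element $h$. Next, $\sfa^k$ conjugates the first strip by $k(h\tau h^{-1})$ and the second by $k\alpha$. This step changes no holonomy, so $\sfg^{-1}$ restores the control strips and conjugates the second strip by $h^{-1}$. The net effect is to conjugate the first strip by $k(h\tau h^{-1})$ and the second by $k(h^{-1}\alpha h)$. The controls and all holonomies are unchanged, so these effects add over the factors of $w$.

In (1), $h$ lies in $\Z_{p^\infty}$ and commutes with $\alpha$ and $\tau$, which proves the claim. In (2), all holonomies have diagonal linear parts, and that of $\tau$ is trivial. The linear part of $h$ is therefore diagonal, with entries $[\sfg](\zeta^{\vartheta})$ and $[\sfg](\zeta^{-\vartheta})$ in some order. Summing over the factors gives the scalar $k$.

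For (3), note that colors are involutions. If the two edges of a strip have the same color, the other strips are colored as if that strip were deleted. Given any strip $s$, two of the three given strips are different from $s$. Using either one shows that the Fox colors of $s$ do not change. The change in the affine colors of $s$ is a linear function of the colors at the bottom. It vanishes on the hyperplane where the edges of either of those two strips have equal colors. The two hyperplanes span, so the change is zero.
\end{proof}

\subsection{Prescribing the action}
Fix a finite set $\call$ of primes congruent to $1$ modulo $p$. For a Fox coloring $\chi$, let $\theta(\chi)$ be the vector of differences across the controls, each measured at a fixed place. In all our examples $\theta(\chi)\in\F_p^{\calc}$.

A \emph{condition} is a subset $\phi\subset\F_p^\calc\setminus\{0\}$ that is invariant under changing the sign of any coordinate. A set $T\subset\calc$ \emph{kills} $\phi$ if no vector of $\phi$ vanishes identically on $T$.

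\begin{lemma}\label{lem:word}
For each condition $\phi$ and each integer $\kappa$, there is a word $w(\phi,\kappa)$ with the following properties for all $\ell\in\call$.
\begin{enumerate}
\item It acts trivially on Fox colorings.
\item If $T$ kills $\phi$, it becomes trivial when the bands of $T$ are cut.
\item Suppose that $\chi$ has difference $0$ across $A$ and $E$. On affine colorings over $\chi$, the word acts as $\sfa^\kappa$ if $\theta(\chi)\in\phi$, and trivially otherwise.
\item If $\theta(\chi)$ vanishes on a set that kills $\phi$, the word acts trivially on affine colorings over $\chi$, whatever the differences across $A$ and $E$.
\end{enumerate}
These properties persist after some controls are cut, if the missing coordinates of $\theta$ are taken to be $0$.
\end{lemma}

\begin{proof}
Let $\widetilde\phi$ be the set of vectors $\vartheta$, indexed by the control strips, with the following property: for some $\theta\in\phi$, the entry at each strip of each band $t$ is $\pm\theta_t$. For $\vartheta\in\widetilde\phi$ with support $\{s_1,\dots,s_q\}$, put
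\[
u_\vartheta=[\sft_{s_1},[\sft_{s_2},\dots,[\sft_{s_q},\sfa]\dots]].
\]
Its symbol $\prod_i(t_{s_i}-1)$ vanishes at $(1,\dots,1)$, and is nonzero at $\zeta^\vartheta$ in each $\F_\ell$.

Polynomial interpolation and the Chinese remainder theorem give an integer polynomial $\Psi$ such that, in each $\F_\ell$, the product $\Psi\cdot\prod_i(t_{s_i}-1)$ equals $\kappa$ at $\zeta^\vartheta$ and $0$ at every other point $\zeta^{\vartheta'}$. This product is the symbol of some product $w_\vartheta$ of conjugates of $u_\vartheta^{\pm1}$. Let $w(\phi,\kappa)$ be the product of all the $w_\vartheta$, in any order.

Parts (1) and (3) follow from parts (1) and (2) of Lemma~\ref{lem:action}. If $T$ kills $\phi$, the support of each $\vartheta\in\widetilde\phi$ contains all three strips of some band in $T$. Deleting any one of them makes $w_\vartheta$ trivial. This gives (2), and together with Lemma~\ref{lem:action}(3) it gives (4). Finally, cutting a control sets its variables equal to $1$ in the symbol, so the same arguments apply afterwards.
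\end{proof}

A \emph{switch} with condition $\phi$ and prime $\ell\in\call$ is a new handle whose box contains $w(\phi,\kappa)$. Here $\kappa$ is chosen so that $2\kappa+1\equiv0\bmod\ell$ and $\kappa$ is divisible by every other prime in $\call$. The bands of a switch are never used as controls. The switch is \emph{on} at $\chi$ if $\theta(\chi)\in\phi$.

\begin{lemma}\label{lem:switch}
Let $K'$ be obtained from $K$ by adding a switch with condition $\phi$ and prime $\ell$.
\begin{enumerate}
\item One reduction takes $K'$ to $K$.
\item The switch disappears when a set of controls that kills $\phi$ is cut.
\item $V(K')=V(K)$, with the same differences across the controls.
\item For $\ell'\in\call$, the number $\delta_{\ell'}(K',\chi)-\delta_{\ell'}(K,\chi)$ is $2$ if $\ell'=\ell$ and the switch is on at $\chi$. Otherwise it is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the band $E$ of the switch. Part (2) is Lemma~\ref{lem:word}(2). By Lemma~\ref{lem:word}(1), the Fox colorings of $K'$ are those of $K\cs H_0$. This gives (3), and shows that the differences across $A$ and $E$ vanish. By Lemma~\ref{lem:word}(3), the affine colorings of $K'$ are those of $K\cs H_\kappa$ if the switch is on, and those of $K\cs H_0$ if it is not. Now use~\eqref{eq:handle}.
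\end{proof}

\subsection{Guards}\label{sec:guards}
The last step of each construction adds switches called \emph{guards}. They come in batches of $\nu$ switches with a common condition and prime. Fix a bound $B$ and an upper bound for the genus. Let $C$ bound $\delta_\ell(\cdot,\chi)$ for the two unguarded knots, over all $\chi$ and all $\ell\in\call$. Choose $\nu$ so that $2\nu-C>2(B+g)$ for all the genera in question. Theorem~\ref{thm:dihedral}(2) and Lemma~\ref{lem:switch} then give:

\begin{itemize}
\item[(G)] Suppose that $c_2\le B$ and $(\chi_1,\chi_0)\in\calx$. If a guard of $K_0$ is on at $\chi_0$, then a guard of $K_1$ with the same prime is on at $\chi_1$. The same holds with the two knots exchanged when $c_0\le B$.
\end{itemize}

\section{Cobordisms of positive genus}

\begin{theorem}\label{thm:window}
Let $n\ge1$ and let $S_n,\dots,S_{2n-1}$ be nonempty staircases satisfying~\eqref{eq:T}. There are ribbon knots with $\calg_g(K_1,K_0)=S_g$ for all $n\le g<2n$.
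\end{theorem}

List as $(g_i,a_i,b_i)$, $1\le i\le k$, all triples for which $(a_i,b_i)$ is a minimal point of $S_{g_i}$. Repeat one if necessary so that $k\ge2$. Let $B$ be at least as large as every $a_i$ and $b_i$, and let $h=\sum g_i\ge2n$. Choose a prime $p>1+k4^h$.

\subsection{The knots}
Attach $h$ handles to the unknot, in $k$ families of sizes $g_1,\dots,g_k$. Let $\calc$ be the set of all $2h$ of their bands, and let $\cale_i$ be the set of $E$--bands in family $i$. Call $\theta\in\F_p^\calc$ \emph{admissible} if it vanishes on some $\cale_i$.

Let $\phi_i$ be the condition that, for every $i'\ne i$, the vector $\theta$ is not identically zero on $\cale_{i'}$. It involves only the bands in $\bigcup_{i'\ne i}\cale_{i'}$, and each $\cale_{i'}$ with $i'\ne i$ kills it.

Choose primes $\ell_0$ and $\ell_1$. For each orbit $O\ne\{0\}$ of the group of sign changes of $\F_p^\calc$, choose primes $\ell_{O,0}$ and $\ell_{O,1}$. Take $\ell_{O,0}=\ell_{O,1}$ when $O$ is admissible. Apart from this, all the primes are distinct. They are all congruent to $1$ modulo $p$, and they make up $\call$. Choose integers $\kappa_j$ with
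\[
p+2\kappa_j\equiv0\bmod\ell_j,\qquad \kappa_j\equiv0\bmod\ell_{1-j}.
\]
The knot $K_j$ is built in three steps.
\begin{enumerate}
\item Give each handle of family $i$ a box with controls $\bigcup_{i'\ne i}\cale_{i'}$, and insert the word $\sfa^{(p-1)/2}\,w(\phi_i,\kappa_j)$.
\item For each $i$, add switches with condition $\phi_i$ and prime $\ell_j$. Use $a_i$ of them if $j=1$, and $b_i$ of them if $j=0$.
\item For each $O$, add a batch of guards with condition $O$ and prime $\ell_{O,j}$.
\end{enumerate}
The two knots use the same handles and boxes in step (1), and identical guards for each admissible $O$.

By Lemma~\ref{lem:word}(1), the Fox colorings of $K_j$ are those of a sum of $h$ copies of $H_{(p-1)/2}$. So $\theta$ identifies $V(K_j)$ with $\F_p^\calc$. Removing the switches by reductions and then cutting all $E$--bands gives an unlink, so both knots are ribbon.

\subsection{The cobordisms}
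Fix $i$. Use reductions to remove the $a_i$ switches of $K_1$ and the $b_i$ switches of $K_0$ that were added for this $i$ in step (2). Then cut the bands of $\cale_i$ on both sides.

The braids of family $i$ disappear, because their second strips are gone. The set $\cale_i$ kills $\phi_{i'}$ for each $i'\ne i$, and it kills every inadmissible orbit. Everything that remains is the same on the two sides. Hence $(a_i,b_i)\in\calg_{g_i}$, and $S_g\subset\calg_g$ for $n\le g<2n$.

\subsection{The lower bound}
Let $\Sigma$ have genus $g<2n$ and $\min\{c_0,c_2\}\le B$. We will show that, for some $i$,
\begin{equation}\label{eq:goal}
g\ge g_i,\qquad c_0+g\ge a_i+g_i,\qquad c_2+g\ge b_i+g_i .
\end{equation}
By~\eqref{eq:T}, this implies $(c_0,c_2)\in S_g$. Every point outside $S_g$ has a coordinate less than $B$, so the theorem will follow. The construction is symmetric, and we may assume that $c_2\le B$.

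Let $(\chi_1,\chi_0)\in\calx$. By (G), either $\chi_0=0$, or $\chi_1$ and $\chi_0$ lie in the same admissible orbit. So $\calx$ is covered by $V(K_1)\oplus0$ and at most $k4^h$ other subspaces. Each of the others is the graph of a sign change on the space of vectors vanishing on some $\cale_i$. By the choice of $p$, one of these subspaces contains $\calx$.

Theorem~\ref{thm:dihedral}(1) gives $\dim\calx\ge2h-g>h$. Since $\calx$ is isotropic, it cannot lie in $V(K_1)\oplus0$. It therefore lies in one of the graphs, which has dimension $2h-g_i$. Hence $g\ge g_i$, and $\calx$ has codimension at most $g-g_i<n$ in that graph.

For each $i'\ne i$ we have $|\cale_{i'}|\ge n$, so $\calx$ contains a nonzero element supported on $\cale_{i'}$. Let $(\chi_1,\chi_0)$ be the sum of one such element for each $i'\neq i$. Both characters satisfy $\phi_i$. Both vanish on all $A$--bands and on $\cale_i$.

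We now compute $\delta_{\ell_1}$ and $\delta_{\ell_0}$ at these characters. By Lemma~\ref{lem:word}(3), each braid of family $i$ in $K_j$ may be replaced by $\sfa^{(p-1)/2+\kappa_j}$. By Lemma~\ref{lem:word}(4), each braid of another family may be replaced by $\sfa^{(p-1)/2}$. Apart from their switches, the knots have now become connected sums.
\begin{itemize}
\item On each summand outside family $i$, the characters $\chi_1$ and $\chi_0$ agree up to an overall sign. These summands contribute equally to the two knots.
\item On each summand in family $i$, the character is zero. By~\eqref{eq:handle}, such a summand of $K_j$ contributes $2$ to $\delta_{\ell_j}$ and $0$ to $\delta_{\ell_{1-j}}$.
\item Among the switches from step (2), exactly those added for this $i$ are on. The guards use other primes.
\end{itemize}
Thus
\begin{align*}
\delta_{\ell_1}(K_1,\chi_1)-\delta_{\ell_1}(K_0,\chi_0)&=2g_i+2a_i,\\
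\delta_{\ell_0}(K_0,\chi_0)-\delta_{\ell_0}(K_1,\chi_1)&=2g_i+2b_i .
\end{align*}
Theorem~\ref{thm:dihedral}(2) gives~\eqref{eq:goal}. This proves Theorem~\ref{thm:window}. \qed

\begin{corollary}\label{cor:stable}
Let $T_0,T_1,\dots$ be nonempty staircases satisfying~\eqref{eq:T}. For every sufficiently large $n$, there are ribbon knots with $\calg_{n+m}(K_1,K_0)=T_m$ for all $m\ge0$.
\end{corollary}

\begin{proof}
By~\eqref{eq:T}, we have $(0,0)\in T_{n-1}$ for large $n$. Apply Theorem~\ref{thm:window} with $S_{n+m}=T_m$. Both sequences equal $\calq(0,0)$ for $m\ge n-1$.
\end{proof}

\section{Concordances and the classification}

\begin{theorem}\label{thm:main}
Let $S\subset(\Z_{\ge0})^2$.
\begin{enumerate}
\item For $g\ge1$, the set $S$ equals $\calg_g(K_1,K_0)$ for some pair of knots if and only if it is a staircase.
\item The set $S$ equals $\calg_0(K_1,K_0)$ for some pair of knots if and only if it is a staircase that either contains $(0,0)$ or misses a coordinate axis.
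\end{enumerate}
If $S$ is nonempty, the knots can be taken to be ribbon.
\end{theorem}

Necessity was explained in Section~\ref{sec:sets}. The empty set is realized by the unknot and a sum of $g+1$ right-handed trefoils, because of their signatures. The set $\calq(0,0)$ is realized by two unknots. The rest of part (1) is Theorem~\ref{thm:window} with $n=g$, $S_n=S$, and all later sets equal to $\calq(0,0)$.

After exchanging the knots if necessary, it remains to realize in genus $0$ a nonempty staircase $S$ that misses the axis $c_0=0$. Write
\[
S=S'+(u_1+1,\,u_0),
\]
where $u_1,u_0\ge0$ and $S'$ is a staircase meeting both axes. Define nonincreasing functions
\[
f_1(d)=\min\{x\mid(x,d)\in S'\},\qquad f_0(d)=\min\{y\mid(d,y)\in S'\},
\]
and put $D=\max\{f_1(0),f_0(0),1\}$. For $1\le i\le f_j(0)$, let $e_j(i)$ be the least $e\geq0$ with $f_j(e)-e<i$. Then $1\le e_j(i)\le D$, and for every $d\geq0$,
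\begin{equation}\label{eq:count}
\#\{i\mid e_j(i)>d\}=\max\{f_j(d)-d,\,0\}.
\end{equation}

\subsection{The knots}
Let $R=T_{2,p}\cs-T_{2,p}$, drawn as the pretzel knot $P(p,-p,0)$. Let its band be the one spanning the untwisted column. Cutting this band gives a reduction of $R$ to the unknot. We have $V(R)=\F_p^2$, with one coordinate for each torus knot summand. With suitable signs, the difference across the band is the sum of the two coordinates.

Put $N=2D+1$ and $\Omega=\Z_N\times\{0,1,\dots,D\}$, and choose a prime $p>N2^{|\Omega|}$. Take an unknot invariant under a rotation $\varrho$ of order $N$ whose axis links it once. Tie copies of $R$ into it, inside disjoint balls indexed by $\Omega$, so that $\varrho$ takes the copy $(m,r)$ to the copy $(m+1,r)$. We call these copies \emph{sites}. Their bands are the controls.

Every switch will be chosen together with its $N$ rotated copies. By general position, all the handles and boxes can be taken disjoint. We also arrange that a box enters the ball of a site only along the arms that lead to the band of that site. Once that band is cut, those arms can be withdrawn. So any site can be removed by a reduction, whichever switches are present.

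Let $G$ be the group acting on $\F_p^\Omega$ that is generated by $\varrho$ and the sign changes. Let $\call$ consist of distinct primes congruent to $1$ modulo $p$: two primes $\ell_0$ and $\ell_1$, and a prime $\ell_O$ for each $G$--orbit $O\ne\{0\}$.

For $j\in\{0,1\}$, $1\le i\le f_j(0)$ and $m\in\Z_N$, let $\sigma^j_{i,m}=\varrho^m\sigma^j_{i,0}$ be a switch with prime $\ell_j$ and condition
\[
\theta_{(D+i+m,\,0)}\ne0\quad\text{and}\quad\theta_{(m,r)}\ne0\ \text{ for some }1\le r\le e_j(i).
\]
The two knots consist of the following pieces.
\begin{itemize}
\item $K_1$ has all the sites. It has the switches $\sigma^1_{i,m}$ and $\sigma^0_{i,m}$ for $0\le m\le D-i$.
\item $K_0$ has all the sites except $(0,0)$, which is removed by a reduction. It has the switches $\sigma^1_{i,m}$ for $1\le m\le D-i$, and $\sigma^0_{i,m}$ for $0\le m\le D-i$.
\item $K_j$ has $u_j$ connected summands $H_{(\ell_j-1)/2}$.
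\item Both knots have the same guards. For each $O$, there is a $\varrho$--invariant batch with condition $O$ and prime $\ell_O$. We take $B=D+u_0+u_1$ in Section~\ref{sec:guards}.
\end{itemize}
Reductions take each knot to the unknot, so both are ribbon. The space $V(K_j)$ is the direct sum of one copy of $V(R)$ for each site.

\subsection{The concordances}
First remove the summands $H_{(\ell_j-1)/2}$, using $u_1$ minima and $u_0$ maxima. Let $(x,y)$ be a minimal point of $S'$, so that $x,y\le D$.

Suppose that $x\ge y$. Remove the site $(0,0)$ from $K_1$, and remove the sites $(0,1),\dots,(0,y)$ from both knots. The results differ only in the switches $\sigma^1_{i,0}$. Those with $e_1(i)\le y$ have disappeared. By~\eqref{eq:count}, there are $x-y$ others, and we remove them from $K_1$. In total we have used $u_1+1+x$ minima and $u_0+y$ maxima.

Suppose that $x\le y$. Remove the site $(2D,0)$ from $K_1$. This makes every switch $\sigma^j_{i,D-i}$ disappear. After applying $\varrho$, the result differs from $K_0$ only in lacking the switches $\sigma^0_{i,0}$. Remove the sites $(0,1),\dots,(0,x)$ from both of these knots. By~\eqref{eq:count}, there remain $y-x$ of the switches $\sigma^0_{i,0}$, and we remove them from $K_0$. Again the totals are $u_1+1+x$ and $u_0+y$.

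Hence $S\subset\calg_0(K_1,K_0)$.

\subsection{The characters that extend}
Let $\Sigma$ be any concordance from $K_1$ to $K_0$, and put
\[
x_1=c_0-u_1-1,\qquad x_0=c_2-u_0 .
\]
We must show that $(x_1,x_0)\in S'$. By Theorem~\ref{thm:dihedral}(1), $\calx=\calx^\perp$.

Applying Theorem~\ref{thm:dihedral}(2) to the zero character and the prime $\ell_0$ gives $x_0\ge0$. Since $\dim\calx=\dim V(K_0)+1$, there is an element $(\chi_1,0)\in\calx$ with $\chi_1\ne0$. By~\eqref{eq:torus} and~\eqref{eq:handle}, we have $\delta_{\ell_1}(K_1,\chi_1)\ge2u_1+1$ and $\delta_{\ell_1}(K_0,0)=0$. Hence $x_1\ge0$. If $x_1\ge D$ or $x_0\ge D$, we are done. So we may assume that $c_0,c_2\le B$.

By (G), the vectors $\theta(\chi_1)$ and $\theta(\chi_0)$ lie in the same $G$--orbit for each $(\chi_1,\chi_0)\in\calx$. Since $p>|G|$, one element of $G$ works for all of $\calx$. Thus there is an integer $s$ with $-D\le s\le D$, and there are fixed signs, such that
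\begin{equation}\label{eq:paired}
\theta_{(m+s,r)}(\chi_0)=\pm\theta_{(m,r)}(\chi_1)\qquad\text{on }\calx .
\end{equation}
We \emph{pair} the site $(m,r)$ of $K_1$ with the site $(m+s,r)$ of $K_0$. The only unpaired site is the site $(-s,0)$ of $K_1$, and its difference vanishes on $\calx$.

Call a pair \emph{free} if some element of $\calx$ has nonzero differences at that pair and zero differences at all other sites. Let $z$ be the number of pairs that are not free.

\begin{lemma}\label{lem:choose}
Fix $j\in\{0,1\}$ and a set $U$ of free pairs. There is an element $(\chi_1,\chi_0)\in\calx$ such that:
\begin{enumerate}
\item its differences are nonzero exactly at the pairs in $U$;
\item $\chi_{1-j}$ vanishes on each site that is not in a free pair;
\item $\chi_j$ is nonzero on both torus knot summands of every site of $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a site $t$ of either knot, let $\xi_t$ be the character that equals $(1,-1)$ on that site and $0$ elsewhere. Consider the reduction that removes $t$. Every character with $\theta_t=0$ extends over it, and $\xi_t$ extends with zero at the other end. By Theorem~\ref{thm:dihedral}(1), $\xi_t$ is orthogonal to $\ker\theta_t$. So linking with $\xi_t$ is a nonzero multiple of $\theta_t$.

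Since $\calx=\calx^\perp$, every linear relation among the functionals $\theta_t$ on $\calx$ gives a combination of the $\xi_t$ that lies in $\calx$ and involves the same sites. All differences of such an element vanish. We obtain elements of three kinds.
\begin{enumerate}
\item[(a)] For each pair, \eqref{eq:paired} gives an element involving exactly its two sites.
\item[(b)] For the unpaired site $t$, we get $\xi_t$ itself.
\item[(c)] Let $t$ be a site of $K_j$ that is not in a free pair. The $t$--th basis vector is not of the form $\theta(\chi_j)$ with $(\chi_1,\chi_0)\in\calx$. So some relation among the differences of $K_j$ involves $\theta_t$. This gives an element supported on $K_j$ that involves $\xi_t$.
\end{enumerate}

Start with an element satisfying (1). At a site outside the free pairs, it is a multiple of $\xi_t$. Adding elements of kinds (a) and (b) achieves (2).

We may still add elements of kind (c), and elements of kind (a) for the free pairs, without affecting (1) or (2). On the resulting affine space, each coordinate of $\chi_j$ is nonconstant. There are at most $2|\Omega|<p$ coordinates, so we can make all of them nonzero.
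\end{proof}

Let $\Delta_j(U)$ be the number of switches with prime $\ell_j$ that are on in $K_j$, minus the number that are on in $K_{1-j}$, at the element given by the lemma. It depends only on $U$ and $j$.

Compare $\delta_{\ell_j}$ for the two knots at this element. By~\eqref{eq:torus}, each site of $K_j$ contributes $2$. A site of $K_{1-j}$ contributes at most $2$ if it is in a free pair, and $0$ otherwise. The number of sites outside free pairs is $z+1$ in $K_1$ and $z$ in $K_0$. The summands $H_{(\ell_j-1)/2}$ contribute $2u_j$. Theorem~\ref{thm:dihedral}(2) therefore gives
\begin{equation}\label{eq:key}
x_j\ \ge\ z+\Delta_j(U)\qquad\text{for }j=0,1 .
\end{equation}
Taking $U$ empty shows that $x_0\ge z$ and $x_1\ge z$.

\subsection{Completion of the proof}
Put $j=1$ if $s\le0$, and $j=0$ if $s>0$. Label each pair by its site in $K_j$. The sites $(D+i,0)$ and $(0,r)$ of $K_j$, for $1\le i,r\le D$, are all paired. Let $U$ consist of all free pairs except those labelled $(m,0)$ with $0\le m\le D$.

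Suppose that a switch $\sigma^j_{i,m}$ of $K_{1-j}$ is on, where $0\le m\le D-i$. Put $m'=m+|s|$. By~\eqref{eq:paired}, the condition of $\sigma^j_{i,m'}$ holds for $\chi_j$. We have $m'\ge1$, because $m\ge1$ when $j=1$ and $s\ge1$ when $j=0$. The integer $D+i+m'$ lies between $D+2$ and $3D$, and the pair $(D+i+m',0)$ is in $U$. As $N=2D+1$, this forces $D+i+m'\le2D$. So $1\le m'\le D-i$, and $\sigma^j_{i,m'}$ is a switch of $K_j$ that is on.

The correspondence $\sigma^j_{i,m}\mapsto\sigma^j_{i,m'}$ is injective and misses all the switches $\sigma^j_{i,0}$ of $K_j$. Hence $\Delta_j(U)$ is at least the number of those that are on.

Let $e\le D$ be the largest integer such that none of the pairs $(0,1),\dots,(0,e)$ is free. The switch $\sigma^j_{i,0}$ is on whenever $e_j(i)>e$ and the pair $(D+i,0)$ is free. At most $z-e$ of the pairs $(D+i,0)$ fail to be free. By~\eqref{eq:count},
\[
\Delta_j(U)\ \ge\ \big(f_j(e)-e\big)-(z-e)\ =\ f_j(e)-z .
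\]
Now~\eqref{eq:key} gives $x_j\ge f_j(e)$. We also have $x_{1-j}\ge z\ge e$. By the definition of $f_j$, it follows that $(x_1,x_0)\in S'$. This proves Theorem~\ref{thm:main}. \qed

\section{Problems}

\begin{enumerate}
\item Do the sets $\calg_g$ always satisfy~\eqref{eq:T}? This is Problem 4 of~\cite{Liv}. By Corollary~\ref{cor:stable}, a positive answer would leave no further constraint on the nonempty sets $\calg_g$ that is invariant under shifting the genus.

\item Can the restriction $g<2n$ be removed from Theorem~\ref{thm:window}? In genus $2n$, a cobordism may be able to cut two of the families $\cale_i$ at once, and our lower bound then fails.

\item Which staircases occur when $K_0$ is the unknot? The slice-ribbon conjecture asserts that a nonempty $\calg_0(K,U)$ meets the axis $c_2=0$. Our constructions use both knots in an essential way and say nothing about this case.
\end{enumerate}

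\end{document}
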